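\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\def\height{\operatorname{ht}}
\def\width{\operatorname{width}}
\def\conv{\operatorname{conv}}
\def\Hilb{\operatorname{Hilb}}
\def\Lat{\mathsf{L}}
\def\e{\mathbf{e}}
\def\np{{\operatorname{\mathsf{NPol}}}}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Normal polytopes without quantum jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns, Gubeladze and Micha{\l}ek showed that the poset $\np(d)$ of normal polytopes has maximal elements for $d=4$ and $d=5$. They bounded the heights of quantum jumps and then excluded all remaining candidates by computer. We give a short proof by hand that needs no height bound and produces infinitely many inequivalent maximal polytopes in every dimension $d\ge4$. The first of them is $\conv(\pm2\e_1,\pm3\e_2,\pm13\e_3,\pm13\e_4)$. We also simplify the proofs of the height bound and of its sharpness.
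\end{abstract}

\maketitle

\section{Introduction}

A lattice polytope $P$ is normal if, for every $k\ge1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$. Bruns, Gubeladze and Micha{\l}ek \cite{BGM} made the normal polytopes in $\RR^d$ into a poset $\np(d)$, in which one moves up by adding a single lattice point without losing normality. Between polytopes of full dimension such a move is called a \emph{quantum jump}.

The main discovery of \cite{BGM} is that the process can get stuck: $\np(4)$ and $\np(5)$ have maximal elements. The proof has two parts. A sharp bound on the heights of jumps leaves finitely many candidates for the new lattice point, and these are then excluded with the program Normaliz. The verifications reported in \cite[Sect.~7]{BGM} involve $196{,}697$ candidates in dimension $4$ and $13{,}525{,}003$ in dimension $5$. We know of no other proof. Gubeladze's survey \cite[Sect.~3.1]{Gu} lists the existence of maximal elements in general dimension as unknown.

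In this note we show directly that the cross-polytope
$$
\conv(\pm2\e_1,\pm3\e_2,\pm c\e_3,\dots,\pm c\e_d),\qquad c=6n+1,
$$
is maximal in $\np(d)$ whenever $d\ge4$ and $n\ge d-2$. No enumeration is involved. A hypothetical jump $z$ with nonnegative coordinates is tested against two lattice points, of the forms $(1,2,1,\dots,1,*)$ and $(1,1,1,\dots,1,*)$. The first forces $(z_1,z_2)=(1,2)$, and the second excludes this case.

Our starting point is \cite[Th.~4.3]{BGM}. That theorem exhibits normal $3$-dimensional cross-polytopes, among them $\conv(\pm2\e_1,\pm3\e_2,\pm7\e_3)$, which have no jumps of height $1$ but do have higher ones. Their normality comes from the work of Bruns and Gubeladze on rectangular simplices \cite{BG}. Cross-polytopes also served as start polytopes in the computer search of \cite{BGM}. The new observation is that repeating a sufficiently long axis destroys all the higher jumps. The principle behind our test, that a lattice point of $k\conv(P,z)$ outside $kP$ must have $z$ as a summand, is the one used in \cite[Ths.~5.1 and 6.1]{BGM}.

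Section \ref{Basics} fixes the notation. Section \ref{Heights} contains elementary proofs of the height bound and its sharpness. Section \ref{Maximal}, which is independent of Section \ref{Heights}, proves the main theorem. None of the proofs depends on a result of the papers just cited.

\section{Basic notions}\label{Basics}

We write $\RR_+$ and $\ZZ_+$ for the nonnegative reals and integers, $\e_1,\dots,\e_d$ for the unit vectors, and $\Lat(X)=X\cap\ZZ^d$ for $X\subset\RR^d$. Inequalities between vectors are meant coordinatewise, and $|x|=(|x_1|,\dots,|x_d|)$.

A lattice simplex is \emph{unimodular} if its edge vectors at one vertex can be extended to a basis of $\ZZ^d$. Such a simplex is normal, and its only lattice points are its vertices. A lattice polytope that is a union of unimodular simplices is therefore normal.

Let $P\subset\RR^d$ be a lattice polytope of dimension $d$ and $F$ a facet. The \emph{height function} $\height_F$ is the affine function that vanishes on $F$, is nonnegative on $P$, and maps $\ZZ^d$ onto $\ZZ$. Its maximum on $P$ is denoted by $\width_FP$. The facet $F$ is \emph{visible} from $z$ if $\height_F(z)<0$. For a pointed rational cone $C$, the \emph{Hilbert basis} $\Hilb(C)$ is the minimal generating set of the monoid $\Lat(C)$. One calls $P$ \emph{very ample} if $\Hilb(\RR_+(P-v))\subset P-v$ for all vertices $v$.

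The order on $\np(d)$ is generated by the inclusions $P\subset Q$ of normal polytopes with $\#\Lat(Q)=\#\Lat(P)+1$. If $z$ is the new lattice point, then $Q=\conv(P,z)$. When $\dim P=d$, we call $z$ a \emph{(quantum) jump} over $P$. Thus a normal polytope of dimension $d$ is maximal in $\np(d)$ exactly when there is no jump over it.

\section{Heights of quantum jumps}\label{Heights}

The next statement is \cite[Th.~5.3]{BGM}. The concluding count below is taken from the original proof. There, the point $x$ is obtained from two theorems, on the normality of dilated polytopes and on unimodular simplices along flags of faces. We obtain it by rounding, and bound it by the classical reflection in the center of a parallelotope (compare \cite[Lemma~2.3]{BGM}).

\begin{theorem}\label{bound}
Let $P\subset\RR^d$ be a lattice polytope of dimension $d\ge2$, and let $z\in\ZZ^d\setminus P$ satisfy $\Hilb(\RR_+(P-z))\subset P-z$. Then
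$$
|\height_F(z)|\le1+(d-2)\width_FP
$$
for each facet $F$ visible from $z$. The hypothesis holds, in particular, if $\conv(P,z)$ is very ample and $z$ is its only lattice point outside $P$.
\end{theorem}

\begin{proof}
The last assertion is the definition of very ampleness at the vertex $z$. For the bound, let $z=0$, $h=-\height_F(0)$ and $w=\width_FP$. We may assume $h\ge2$. The linear form $\lambda=\height_F+h$ equals $h$ on $F$ and lies between $h$ and $h+w$ on $P$.

Choose linearly independent vertices $v_1,\dots,v_d$ of $F$ and a lattice point $u=\sum\alpha_iv_i$ with $\lambda(u)=1$. Put $k=\sum\lceil\alpha_i\rceil$ and
$$
x=\sum\lceil\alpha_i\rceil v_i-u,\qquad x^*=\sum v_i-x.
$$
Both are lattice points of $\RR_+P$, hence sums of lattice points of $P$. Since $x^*\ne0$, we have $(d-k)h+1=\lambda(x^*)\ge h\ge2$, and so $k\le d-1$. Since $\lambda(x)=kh-1$, the point $x$ has at most $k-1$ summands. Therefore $kh-1\le(k-1)(h+w)$, that is, $h\le1+(k-1)w\le1+(d-2)w$.
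\end{proof}

The bound is attained \cite[Th.~5.5]{BGM}. We use the same example, but look at the facets that are \emph{not} visible from $z$. This removes the need to list and decompose the lattice points of a parallelotope.

\begin{theorem}\label{sharp}
For all integers $d\ge2$ and $w\ge1$, the point $z=(1,\dots,1,(d-2)w+1)$ is a jump over $P=\conv(0,\e_1,\dots,\e_{d-1},-w\e_d)$. Exactly one facet $F$ is visible from $z$, and it satisfies $\width_FP=w$ and $|\height_F(z)|=1+(d-2)w$.
\end{theorem}

\begin{proof}
Cutting the edge $[0,-w\e_d]$ into unit segments triangulates $P$, and with it every facet, into unimodular simplices. So $P$ is normal. Its height functions are
$$
\height_F=-x_d,\qquad x_1,\ \dots,\ x_{d-1},\qquad w+x_d-w(x_1+\dots+x_{d-1}).
$$
All but the first take the value $1$ at $z$, and the claims about $F$ follow.

A ray from $z$ that meets $P$ leaves $P$ through a facet $G\ne F$. Hence $\conv(P,z)$ is the union of the pyramids $\conv(G,z)$, $G\ne F$. These have height $1$, so they are unions of unimodular simplices with vertices in $\Lat(P)\cup\{z\}$. Thus $\conv(P,z)$ is normal and has no further lattice points.
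\end{proof}

\section{Maximal cross-polytopes}\label{Maximal}

Fix integers $d\ge4$ and $n\ge d-2$, and put $c=6n+1$. Then $c\ge13$ and $c>6(d-2)$. Let
$$
P=\conv(\pm2\e_1,\pm3\e_2,\pm c\e_3,\dots,\pm c\e_d).
$$
In terms of the linear forms
$$
t(x)=3x_1+2x_2,\qquad \ell(x)=c\,t(x)+6(x_3+\dots+x_d),
$$
we have $sP=\{x:\ell(|x|)\le6cs\}$ for all real $s\ge0$. Note that $\ell(x)\equiv t(x)\pmod6$ for $x\in\ZZ^d$. The polytope $P$ is invariant under sign changes of the coordinates and under permutations of the last $d-2$ coordinates.

\subsection{Normality}
We first decompose the two short coordinates and then distribute the others.

\begin{proposition}\label{normal}
The polytope $P$ is normal.
\end{proposition}

\begin{proof}
Let $x\in\Lat(kP)$. By symmetry we may assume $x\ge0$. Put $m=\lceil t(x)/6\rceil\le k$. Then $(x_1,x_2)=p_1+\dots+p_m$ with $p_i\in\ZZ_+^2$ and $t(p_i)\le6$. Indeed, splitting off copies of $(2,0)$ and $(0,3)$, on which $t=6$, reduces this claim to $x_1\le1$, $x_2\le2$. In that range $t\le5$, except at $(1,2)=(1,1)+(0,1)$, where $t=7$.

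For $i\le m$ put $s_i=n(6-t(p_i))$. For $m<i\le k$ put $p_i=0$ and $s_i=c$. In both cases $c\,t(p_i)+6s_i\le6c$. Moreover,
$$
\sum_{i=1}^ks_i=n(6k-t(x))+k-m=\Bigl\lfloor\frac{c\,(6k-t(x))}6\Bigr\rfloor\ge x_3+\dots+x_d.
$$
So we can write $(x_3,\dots,x_d)=q_1+\dots+q_k$, where $q_i\in\ZZ_+^{d-2}$ has coordinate sum at most $s_i$. The $k$ lattice points $(p_i,q_i)$ lie in $P$ and add up to $x$.
\end{proof}

\subsection{A test for jumps}
The following lemma says that a jump stays beyond the facet $\ell=6c$ when its coordinates are folded down at suitable integers $x_i$.

\begin{lemma}\label{test}
Let $z\ge0$ be a jump over $P$, and put $h=\ell(z)-6c$. Suppose that the integers $j,x_1,\dots,x_{d-1}$ satisfy
$$
1\le j\le h,\qquad 3x_1+2x_2\equiv j\pmod 6,\qquad hx_i\ge jz_i\quad(i<d).
$$
Define $y\in\ZZ^d$ by $y_i=x_i-|x_i-z_i|$ for $i<d$ and $y_d=z_d$. Then $\ell(y)>6c$.
\end{lemma}

\begin{proof}
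The coefficient of $x_d$ in $\ell$ is $6$. By the congruence we can therefore choose an integer $x_d\ge z_d$ such that $x=(x_1,\dots,x_d)$ has $\ell(x)=6ck+j$ with an integer $k\ge1$. Then $y=x-|x-z|$. Consider the convex function
$$
f(s)=\ell(|x-sz|)-6c(k-s),\qquad 0\le s\le k.
$$
The inequality $f(s)\le0$ means that $x\in sz+(k-s)P$.

Since $x\ge(j/h)z$ and $\ell(z)=6c+h$, we have $f(j/h)=0$. So $x$ lies in $k\conv(P,z)$, and as $z$ is a jump, $x$ is a sum of $k$ points from $\Lat(P)\cup\{z\}$. Let $r$ of them be equal to $z$. Then $f(r)\le0$, and $r\ge1$ because $\ell(x)>6ck$. Now $j/h\le1\le r$, and convexity gives $f(1)\le0$. Hence
\[
\ell(y)=\ell(x)-\ell(|x-z|)\ge6ck+j-6c(k-1)>6c.\qedhere
\]
\end{proof}

\subsection{Maximality}
It remains to apply the test with $j=1$ and $j=5$.

\begin{theorem}\label{main}
The polytope $P$ is a maximal element of $\np(d)$. Consequently, for every $d\ge4$, the poset $\np(d)$ has infinitely many maximal elements up to affine automorphisms of $\ZZ^d$.
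\end{theorem}

\begin{proof}
The second claim follows from the first because the volume of $P$ grows with $n$. In view of Proposition \ref{normal}, we only have to exclude jumps.

Suppose that $z$ is a jump over $P$. By symmetry we may assume $z\ge0$ and $z_3\ge\dots\ge z_d$. The positive integer $h=\ell(z)-6c$ satisfies
\begin{equation}\label{h}
h\equiv t(z)\pmod 6,\qquad h\ge c\,(t(z)-6).
\end{equation}
It follows that $h\ge t(z)$: use the congruence if $t(z)\le6$ and the inequality if $t(z)\ge7$. In particular $z_1,z_2\le h$. Also $h\ge2$, since $h=1$ would force $3z_1+2z_2=1$.

In any application of Lemma \ref{test} we have $y\le z$, and $y_i\le\min(x_i,2x_i-z_i)$ for $i<d$. If $x_3=\dots=x_{d-1}=1$, then $y_3+y_d\le2-z_3+z_d\le2$ and $y_i\le1$ for $3<i<d$. In that case
$$
6c<\ell(y)\le c\,t(y)+6(d-2)<c\,t(y)+c.
$$
We have shown:
\begin{equation}\label{key}
x_3=\dots=x_{d-1}=1\quad\Longrightarrow\quad 3y_1+2y_2>5.
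\end{equation}

\smallskip\noindent\emph{First test.} Let $m$ be the least positive integer with $hm\ge z_3$. The lemma applies to $j=1$ and $(x_1,\dots,x_{d-1})=(1,2,m,\dots,m)$, and gives
\begin{equation}\label{z3}
h>\ell(z-y)\ge6(z_3-y_3)\ge12(z_3-m).
\end{equation}
If $m\ge2$, then $z_3\ge(m-1)h+1$, so $z_3-m\ge(m-1)(h-1)\ge h/2$, contrary to \eqref{z3}. Thus $m=1$, and \eqref{key} applies. As $y_1\le1$ and $y_2\le2$, it forces $y_1=1=x_1$ and $y_2=2=x_2$. By the definition of $y$, this means $(z_1,z_2)=(1,2)$.

\smallskip\noindent\emph{Second test.} Now $t(z)=7$, so $h\ge c\ge13$ by \eqref{h}. Hence $5z_1,5z_2\le h$, and \eqref{z3} gives $5z_3<5+5h/12\le h$. The lemma therefore applies to $j=5$ and $(x_1,\dots,x_{d-1})=(1,\dots,1)$. This time $y_1,y_2\le1$, which contradicts \eqref{key}.
\end{proof}

\begin{remark}
(a) The choices $(d,c)=(4,13)$ and $(5,19)$ recover the existence theorem of \cite{BGM}. Our argument says nothing about the particular polytopes found there, which are much smaller. One of them has $22$ lattice points, whereas ours for $(d,c)=(4,13)$ has $963$.

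(b) It was checked by computer in \cite[Sect.~7]{BGM} that two of the $4$-dimensional examples stay maximal among very ample polytopes. The same is true of $P$, because Lemma \ref{test} needs only $z\in\ZZ_+^d\setminus P$ and $\Hilb(\RR_+(P-z))\subset P-z$. Indeed, $f(j/h)=0$ shows that $x-kz\in\RR_+(P-z)$. So $x-kz$ is a sum of $k-r$ points of $\Lat(P)-z$ for some integer $r\le k$, and then $x-rz\in(k-r)P$. Applying $\ell$ gives $j\le rh$. Thus $r\ge1$ and $f(r)\le0$, as before.
\end{remark}

The hypothesis $d\ge4$ provides two distinct long axes: $x_d$ is used to solve the congruence, which leaves $x_3$ free. In dimension $3$ the point $(0,1,5)$ is a jump over $\conv(\pm2\e_1,\pm3\e_2,\pm7\e_3)$; see the proof of \cite[Th.~4.3]{BGM}. So our method leaves open the following question from \cite{BGM}.

\begin{question}
Is there a normal polytope of dimension $3$ that admits no quantum jump?
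\end{question}

\end{document}
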